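\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,bbm}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\renewcommand{\k}{\mathbbm{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
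\newcommand{\Der}{\operatorname{Der}}
\newcommand{\del}{\partial}

\begin{document}
\title{Adjoint invariants and the Chevalley restriction problem for the contact Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification} (2020). Primary 17B50, 13A50. Secondary 17B66.}

\begin{abstract}
Let $\L$ be the simple restricted contact Lie algebra of type $K(2r+1)$ over an algebraically closed field $\k$ of characteristic $p>3$, and let $G=\Aut\L$. Chevalley's restriction theorem is known for the other three series of Cartan type. We settle the contact case by finding all polynomial invariants and semi-invariants of $G$ on $\L$, as well as the ring $\k[\L]^\L$. The semi-invariants generate a polynomial algebra in $p^r+r+1$ variables (one fewer if $p$ divides $r+2$). The ring $\k[\L]^G$ is toric and not factorial, and its restriction to a torus is never injective. The restriction theorem does hold on the closure of the set of semisimple elements. We also show that the theorem fails for the Melikyan algebra, which decides the question for every non-classical simple restricted Lie algebra in characteristic $p>3$.
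\end{abstract}
\maketitle

\section{Introduction and preliminaries}
\subsection{}\label{ss:1.1}
The field $\k$ is algebraically closed, of characteristic $p>3$. Fix $r\ge1$ and put $q=p^{r+1}$. Let $\O$ be the quotient of $\k[x_0,\ldots,x_r,z_1,\ldots,z_r]$ by the $p$-th powers of the variables, and let $\m$ be its maximal ideal. For an element $h$ of a local $\k$-algebra we write $h(0)$ for its residue in $\k$. Put
$$\alpha=dx_0+z_1dx_1+\cdots+z_rdx_r,\qquad \K=\{D\in\Der\O\,|\,\,D(\alpha)\in\O\alpha\}.$$
The derived algebra $\L=[\K,\K]$ is the simple restricted Lie algebra of type $K(2r+1)$. It equals $\K$ unless $p$ divides $r+2$, in which case it has codimension one; see \cite[4.2]{Str}.

Let $G$ be the group of all $g\in\Aut\O$ such that $g(\alpha)=u_g\alpha$ for some $u_g\in\O^\times$, and set $\kappa(g)=u_g(0)$. By \cite{Wil} (see also \cite[7.3]{Str}), conjugation identifies $G$ with $\Aut\L$, and $G$ is the semidirect product of the conformal symplectic group ${\rm CSp}(2r,\k)$ and a connected unipotent normal subgroup. On ${\rm CSp}(2r,\k)$ the character $\kappa$ is the multiplier. So $\kappa$ is surjective and every rational character of $G$ is a power of $\kappa$. We put $H=\Ker\kappa$. A function $P$ has {\it weight} $w$ if $P(g\cdot D)=\kappa(g)^wP(D)$ for all $g\in G$. The algebra $\k[\L]^H$ is spanned by the semi-invariants of $G$, and $\k[\L]^G$ is its component of weight zero.

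\subsection{}\label{ss:1.2}
Chevalley's theorem says that the invariant polynomials on a complex semisimple Lie algebra restrict isomorphically onto the Weyl group invariants on a Cartan subalgebra. Premet \cite{Pr92} found an analogue for $\g=W(n)$: for a suitable torus $\t\subset\g$, restriction is an isomorphism
\begin{equation}\label{eq:chev}
\k[\g]^{\Aut\g}\,\stackrel{\sim}{\longrightarrow}\,\k[\t]^{\GL(\dim\t,\,\F_p)}.
\end{equation}
This raises the problem of deciding whether \eqref{eq:chev} holds for the other non-classical simple restricted Lie algebras, and of finding their invariants.

Bois, Farnsteiner and Shu \cite[Theorem~B]{BFS} proved a version of \eqref{eq:chev} in types $W$, $S$ and $H$, with $\g$ replaced by the closure of its set of semisimple elements. The full statement was then proved in type $S$ by Wei, Chang and Lu \cite{WCL} and in type $H$ by Wei \cite{Wei}. In these types there is a generic torus, that is, one whose orbit is dense in the variety of tori of maximal dimension. It is shown in \cite{BFS} that the contact algebras have no generic torus, and as far as we know both versions of the problem have remained open in type $K$. We solve them here, and they turn out to have opposite answers.

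\subsection{}\label{ss:1.3}
For $D\in\K$ and $i\ge0$ put $h_i=\alpha(D^{p^i})\in\O$ and $c_i(D)=h_i(0)$. Each $c_i$ is a polynomial function on $\K$, homogeneous of degree $p^i$ and of weight $-1$. Write $c=(c_0,\ldots,c_r)$ and consider the open set
$$\U=\{D\in\K\,|\,\,c(D)\ne0\ \mbox{ and }\ h_0,\ldots,h_r\ \mbox{are linearly independent modulo}\ \m^2\}.$$
We use multi-index notation, with $|a|=a_0+\cdots+a_r$, and denote by $\epsilon_0,\ldots,\epsilon_r$ the standard basis vectors. The set
$$\Lambda=\{a\in\Z^{r+1}\,|\,\,0\le a_i\le p-1,\ \ |a|\equiv1\ ({\rm mod}\ p)\}$$
has $p^r$ elements. Our first result is a non-linear Cayley--Hamilton identity whose coefficients, together with the $c_i$, classify the elements of $\U$.

\begin{Theorem}\label{main1}
{\rm (i)} There are unique polynomial functions $\theta_a\in\k[\K]$, $a\in\Lambda$, such that
\begin{equation}\label{eq:CH}
h_{r+1}\,=\,\sum_{a\in\Lambda}\theta_a(D)\,h_0^{a_0}h_1^{a_1}\cdots h_r^{a_r}\qquad(\forall\,D\in\K).
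\end{equation}
The function $\theta_a$ is $\K$-invariant, homogeneous of degree $q-\sum_ia_ip^i$, and of weight $|a|-1$.

\smallskip\noindent
{\rm (ii)} The complement of $\U$ in $\K$ has codimension $\ge2$. The morphism
$$\pi=(c,\theta)\colon\ \U\longrightarrow(\A^{r+1}\setminus\{0\})\times\A^\Lambda$$
is smooth and surjective, and each of its fibres is a single $H$-orbit.
\end{Theorem}

Explicit representatives of these orbits are given in Proposition~\ref{P:normal}.

\subsection{}\label{ss:1.4}
The multi-index $\tau=(p-1,\ldots,p-1)$ lies in $\Lambda$ exactly when $p$ divides $r+2$, and we shall see that $\L=\Ker\theta_\tau$ in that case. Put $\Lambda'=\Lambda\setminus\{\tau\}$ and $m=|\Lambda'|$, so that $m$ is $p^r$ or $p^r-1$. We keep the notation $c_i$, $\theta_a$ for the restrictions of these functions to $\L$.

\begin{Theorem}\label{main2}
{\rm (i)} The algebra $\k[\L]^H$ is freely generated by $c_0,\ldots,c_r$ and the $\theta_a$ with $a\in\Lambda'$.

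\smallskip\noindent
{\rm (ii)} The algebra $\k[\L]^G$ is generated by the products
$$\theta_a\,c^b,\qquad a\in\Lambda',\ \ b\in\Z_{\ge0}^{r+1},\ \ |b|=|a|-1.$$
It has Krull dimension $m+r$ and is not factorial. In particular, it is not a polynomial algebra.

\smallskip\noindent
{\rm (iii)} The algebra $\k[\L]^\L$ is generated by the $\theta_a$, $a\in\Lambda'$, over the subalgebra $\k[\L]^p$ of $p$-th powers, and it is a free $\k[\L]^p$-module of rank $p^m$.
\end{Theorem}

Let $\Ss\subset\L$ be the closure of the set of semisimple elements. The maximal dimension of a torus of $\L$ is $r+1$; this is well known and will also follow from \ref{ss:3.3}. If $\t$ is a torus of that dimension, then $\GL(r+1,\F_p)$ acts on $\t$ as its group of restricted automorphisms.

\begin{Theorem}\label{main3}
Let $\t$ be any $(r+1)$-dimensional torus of $\L$.

\smallskip\noindent
{\rm (i)} Restriction maps $\k[\L]^G$ onto $\k[\t]^{\GL(r+1,\F_p)}$. Its kernel is the nonzero ideal generated by those products $\theta_ac^b$ in Theorem~{\rm\ref{main2}(ii)} for which $|a|>1$.

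\smallskip\noindent
{\rm (ii)} Restriction is an isomorphism $\k[\Ss]^G\stackrel{\sim}{\longrightarrow}\k[\t]^{\GL(r+1,\F_p)}$.
\end{Theorem}

For example, in type $K(3)$ the invariant $\theta_{(2,p-1)}\,c_0^p$ has degree $2p-2$ and vanishes on all semisimple elements. The non-constant invariants of $\GL(2,\F_p)$ only start in degree $p^2-p$.

\subsection{}\label{ss:1.5}
By the classification theorem (see \cite{PS08}), the only non-classical simple restricted Lie algebra outside the series $W$, $S$, $H$, $K$ is the Melikyan algebra in characteristic $5$. In Section~\ref{s:4} we show that its ring of invariants has transcendence degree at least $5$, whereas its tori have dimension at most $2$. We do not determine generators in that case. Together with Theorem~\ref{main2}(ii) and \cite{Pr92,WCL,Wei}, this gives the following.

\begin{Corollary}\label{main4}
Let $\g$ be a non-classical simple restricted Lie algebra over $\k$. Then \eqref{eq:chev} holds for some torus $\t$ if and only if $\g$ has type $W$, $S$ or $H$. In the remaining cases there is no torus $\t$ for which the restriction map $\k[\g]^{\Aut\g}\to\k[\t]$ is injective.
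\end{Corollary}

The closest earlier work is Skryabin's paper \cite{Sk1} on the Poisson algebra. It contains an identity analogous to \eqref{eq:CH}, an open set analogous to $\U$, and normal forms of the same shape as ours; see \cite[Propositions~2.2, 3.2, 3.5 and Theorem~5.2]{Sk1}. We adopt that scheme, realising $\K$ as a graded component of a Poisson algebra, and prove all the statements we need. Conjugacy under the contact group is a finer relation than conjugacy in the Poisson algebra, and it brings in the additional invariants $c_i$. Their weight is negative while that of $\theta_a$ is positive for $|a|>1$. This difference of signs is the reason why \eqref{eq:chev} fails.

\section{The characteristic equation of a contact vector field}\label{s:2}
\subsection{}\label{ss:2.1}
We pass to the symplectisation. For $\gamma\in\k^{r+1}\setminus\{0\}$ put
$$A(\gamma)=\k[x_0,\ldots,x_r,y_0,\ldots,y_r]/(x_i^p,\ y_i^p-\gamma_i^p),\qquad\lambda=\textstyle{\sum_i}\,y_i\,dx_i.$$
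This local algebra has dimension $q^2$. We grade it by $\Z/p\Z$, with $\deg x_i=0$ and $\deg y_i=1$. A linear change of the $y_i$ together with the contragredient change of the $x_i$ preserves $\lambda$ and the grading. Hence all the graded pairs $(A(\gamma),\lambda)$ are isomorphic.

Let $A=A(\epsilon_0)$. Setting $z_i=y_i/y_0$ we get $A_0=\O$, $A=\O[y_0]/(y_0^p-1)$ and $\lambda=y_0\alpha$. If $D\in\K$ and $D(\alpha)=v\alpha$, we extend $D$ to $A$ by $D(y_0)=-vy_0$. This identifies $\K$ with the restricted Lie algebra of all derivations of $A$ of degree $0$ which annihilate $\lambda$. Likewise we extend $g\in G$ by $g(y_0)=\kappa(g)u_g^{-1}y_0$, so that $g(\lambda)=\kappa(g)\lambda$. This identifies $H$ with the group of all graded automorphisms of $A$ fixing $\lambda$.

For $f\in A$ put
$$X_f=\sum_{i=0}^r\Big(\frac{\del f}{\del y_i}\frac{\del}{\del x_i}-\frac{\del f}{\del x_i}\frac{\del}{\del y_i}\Big).$$
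This is the unique derivation whose contraction with $d\lambda$ is $-df$. We have $X_f(h)=-X_h(f)$ and $[X_f,X_h]=X_{X_f(h)}$. Moreover, $\lambda(X_f)=E(f)$, where $E=\sum_iy_i\,\del/\del y_i$ acts on $A_j$ as multiplication by $j$. By Cartan's formula, $f\mapsto X_f$ and $D\mapsto\lambda(D)$ are mutually inverse bijections between $A_1$ and $\K$. From now on we identify $\K$ with $A_1$. Then
\begin{equation}\label{eq:dict}
[f,h]=X_f(h),\qquad f^{[p]}=\lambda(X_f^p),\qquad g\cdot f=\kappa(g)^{-1}g(f).
\end{equation}

For $f\in\K$ write $f_i=f^{[p]^i}$ and $f^a=f_0^{a_0}\cdots f_r^{a_r}$. In the notation of \ref{ss:1.3} we have $f_i=y_0h_i$, so $c_i(f)=f_i(0)$. Thus $f\in\U$ if and only if $c(f)\ne0$ and the differentials $df_0,\ldots,df_r$ are linearly independent at the closed point of ${\rm Spec}\,A$. As $y_0^p=1$, the identity \eqref{eq:CH} reads
\begin{equation}\label{eq:CH2}
f_{r+1}=\textstyle{\sum_{a\in\Lambda}}\,\theta_a(f)\,f^a.
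\end{equation}

\subsection{}\label{ss:2.2}
Fix $f\in\U$. Put $X=X_f$ and $X_i=X_{f_i}=X^{p^i}$, and let $B$ be the graded subalgebra of $A$ generated by $f_0,\ldots,f_r$. Since the $f_i$ commute in $\K$, the derivation $X$ is $B$-linear.

\begin{Lemma}\label{L:coord}
{\rm (i)} The map $Y_i\mapsto f_i$ is an isomorphism $\k[Y_0,\ldots,Y_r]/(Y_i^p-c_i(f)^p)\to B$.

\smallskip\noindent
{\rm (ii)} There is a graded algebra homomorphism $\sigma\colon A\to B$ which is the identity on $B$ and sends $\lambda$ to $0\in\Omega^1_B$.

\smallskip\noindent
{\rm (iii)} The map $\Phi\colon A\to B^{\oplus q}$, $h\mapsto\big(\sigma(X^jh)\big)_{0\le j<q}$, is bijective.

\smallskip\noindent
{\rm (iv)} $\Ker X=B$. The centraliser of $f$ in $\K$ is $B_1$, and it has basis $\{f^a\,|\,\,a\in\Lambda\}$.
\end{Lemma}
\begin{proof}
The tangent space at the closed point is symplectic of dimension $2r+2$. The vectors $X_0(0),\ldots,X_r(0)$ form a basis of a Lagrangian subspace $N$, which is the common kernel of $df_0,\ldots,df_r$. Let $v=E(0)=\del/\del y_0$. Since $df_i(v)=c_i(f)$ and $c(f)\ne0$, we have $v\notin N$. Therefore $N\cap v^\perp$ embeds as a Lagrangian subspace into $v^\perp/\k v$.

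The latter space has symplectic coordinates $dx_i,dy_i$ with $1\le i\le r$, and every Lagrangian subspace is transversal to one of the $2^r$ coordinate Lagrangian subspaces \cite[\S41]{Arn}. So we can choose $w_i\in\{x_i,y_i\}$ for $1\le i\le r$ such that the common kernel of $dx_0,dw_1,\ldots,dw_r$ meets $N$ trivially. The ideal $I=(x_0,w_1,\ldots,w_r)$ is graded, $\dim A/I=q$, and $\lambda$ vanishes in $\Omega^1_{A/I}$. By our choice, the $df_i$ span the cotangent space of $A/I$, so $B\to A/I$ is surjective. Since $f_i^p=c_i(f)^p$, we have $\dim B\le q$. Hence $B\cong A/I$, which proves (i) and (ii).

The map $\Phi$ is $B$-linear, and its source and target both have dimension $q^2$. By Nakayama's lemma it suffices to show that the $q$ linear functions $h\mapsto(X^jh)(0)$, $0\le j<q$, are linearly independent. If $j=\sum_ia_ip^i$ is the $p$-adic expansion of $j$, then $X^j=X_0^{a_0}\cdots X_r^{a_r}$. Choose $u_0,\ldots,u_r$ in the maximal ideal of $A$ with $(X_iu_l)(0)=\delta_{il}$. For $b\in\{0,\ldots,p-1\}^{r+1}$, the scalar $(X^ju^b)(0)$ is zero if $|a|<|b|$ and equals $a!\,\delta_{ab}$ if $|a|=|b|$. This triangularity proves (iii).

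If $Xh=0$, then $\Phi(h-\sigma(h))=0$ and so $h\in B$. The rest of (iv) follows from (i).
\end{proof}

Since $f_{r+1}$ commutes with $f$, there are unique scalars $\theta_a(f)$ satisfying \eqref{eq:CH2}. By Cramer's rule they are regular functions on $\U$, so the morphism $\pi$ is defined. The set $\U$ is stable under $G\times\k^\times$, and uniqueness together with \eqref{eq:dict} gives
\begin{equation}\label{eq:weights}
\theta_a(sf)=s^{\,q-\sum a_ip^i}\theta_a(f),\qquad\theta_a(g\cdot f)=\kappa(g)^{|a|-1}\theta_a(f)\qquad(s\in\k^\times,\ g\in G).
\end{equation}
Put $\Theta=\sum_a\theta_a(f)Y^a$ and $\Theta_i=(\del\Theta/\del Y_i)(f_0,\ldots,f_r)\in B_0$. Passing to Hamiltonian vector fields in \eqref{eq:CH2} we obtain
\begin{equation}\label{eq:rec}
X^q=\textstyle{\sum_{i=0}^r}\,\Theta_i\,X^{p^i}.
\end{equation}

\subsection{}\label{ss:2.3}
The fibres of $\pi$ are $H$-stable by \eqref{eq:weights}. We now show that $H$ acts on them transitively.

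\begin{Proposition}\label{P:conj}
If $f,f'\in\U$ and $\pi(f)=\pi(f')$, then $f'=g\cdot f$ for some $g\in H$.
\end{Proposition}
\begin{proof}
We mark the objects attached to $f'$ with a prime. By \eqref{eq:rec} and Lemma~\ref{L:coord}(iii), the map $h\mapsto(\sigma(X^jh))_{j\ge0}$ identifies $A$ with the space of all sequences $(b_j)_{j\ge0}$ in $B$ such that
$$b_{j+q}=\textstyle{\sum_{i=0}^r}\,\Theta_i\,b_{j+p^i}\qquad(\forall\,j\ge0).$$
In this model the grading is termwise, $X$ is the shift, $\sigma$ takes the initial term, and $b\in B$ is the sequence $(b,0,0,\ldots)$. By the Leibniz rule, the product of $(b_j)$ and $(\tilde b_j)$ has $j$-th term $\sum_l\binom jl b_l\tilde b_{j-l}$.

Since $c(f)=c(f')$, there is a graded isomorphism $B\to B'$ with $f_i\mapsto f_i'$. It sends $\Theta_i$ to $\Theta_i'$ because $\theta(f)=\theta(f')$. Applying it termwise we obtain a graded algebra automorphism $g$ of $A$ such that
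$$g(f_i)=f_i'\ \ (0\le i\le r),\qquad g\circ X=X'\circ g,\qquad g\circ\sigma=\sigma'\circ g.$$

It remains to show that $\mu:=g(\lambda)-\lambda$ is zero. Each of the forms $g(\lambda)$ and $\lambda$ takes the value $f_i'$ on $X_i'$, is annihilated by $X'$, and is sent to zero by $\sigma'$. In particular, $\mu(X_i')=0$ for $0\le i\le r$. The annihilator of $X_0',\ldots,X_r'$ in the free module $\Omega^1_A$ is a direct summand of rank $r+1$. It contains the direct summand with basis $df_0',\ldots,df_r'$, and hence equals it. So $\mu=\sum_ib_i\,df_i'$ with $b_i\in A$.

Now $0=X'(\mu)=\sum_iX'(b_i)\,df_i'$, so $b_i\in B'$ by Lemma~\ref{L:coord}(iv). Applying $\sigma'$ we get $\sum_ib_i\,df_i'=0$ in $\Omega^1_{B'}$. This module is free on the $df_i'$ by Lemma~\ref{L:coord}(i), so all $b_i$ vanish. Thus $g\in H$ and $g\cdot f=f'$.
\end{proof}

\subsection{}\label{ss:2.4}
Next we produce an element in every fibre. Let $\gamma\in\k^{r+1}\setminus\{0\}$ and let $\Theta=\sum_{a\in\Lambda}\beta_aY^a$ with arbitrary $\beta_a\in\k$. Consider the element
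\begin{equation}\label{eq:normal}
f\,=\,\sum_{i=0}^r(-1)^i\,x_0^{p-1}\cdots x_{i-1}^{p-1}\,y_i\,+\,(-1)^{r+1}x_0^{p-1}\cdots x_r^{p-1}\,\Theta(y_0,\ldots,y_r)
\end{equation}
of $A(\gamma)_1$. We view it as an element of $\K$ through any graded isomorphism $(A(\gamma),\lambda)\cong(A,\lambda)$.

\begin{Proposition}\label{P:normal}
The element \eqref{eq:normal} lies in $\U$, and $\pi(f)=(\gamma,\beta)$.
\end{Proposition}
\begin{proof}
We work in $A(\gamma)$ and let $J=(x_0,\ldots,x_r)$. Identify the subalgebra generated by the $x_i$ with the divided power algebra with basis $\{t^{(l)}\,|\,\,0\le l<q\}$ by setting $x_i=t^{(p^i)}$. Let $\del$ be its derivation $t^{(l)}\mapsto t^{(l-1)}$. Since $t^{(p^i-1)}=(-1)^ix_0^{p-1}\cdots x_{i-1}^{p-1}$, the first sum in \eqref{eq:normal} is $e=\sum_j\del(x_j)y_j$.

The derivation $X_e$ acts on this subalgebra as $\del$. Hence
$$e_i=\lambda\big(X_e^{p^i}\big)=\textstyle{\sum_j}\,\del^{p^i}(x_j)\,y_j.$$
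It follows that $e_i\equiv y_i\pmod{J^2}$ for $i\le r$ and that $e_{r+1}=0$. So $X_e^q=0$. Put $w=t^{(q-1)}$ and $b=\Theta(e_0,\ldots,e_r)$. As $wJ=0$, we have $f=e+wb$.

Let $C=\k[e_0,\ldots,e_r]$. The $x_i$ and $e_i$ generate $A(\gamma)$, so $A(\gamma)=\bigoplus_lt^{(l)}C$ by a dimension count. The ideals $F^j=\bigoplus_{l\ge j}t^{(l)}C$, $j\in\Z$, form a multiplicative filtration, and $F^j\subseteq J^2$ for $j>p^r$. The derivation $X_e$ maps $F^j$ into $F^{j-1}$. For $b'\in C$ the derivation $X_{b'}$ is a $C$-linear combination of the $X_e^{p^i}$ with $i\le r$, so it maps $F^j$ into $F^{j-p^r}$. Also, $X_w$ kills all $t^{(l)}$, and $X_w(b')=-X_{b'}(w)$. Therefore
$$Z:=X_{wb}=wX_b+bX_w$$
maps $F^j$ into $F^{j+q-1-p^r}$.

A word of length $n$ in $X_e$ and $Z$ with $k$ letters $Z$ thus raises the filtration by at least $k(q-p^r)-n$. This number is at least $q-2p^r>p^r$ if $n\le p^r$ and $k\ge1$, and also if $n=q$ and $k\ge2$. In both cases the word has image in $J^2$. The words with $n=q$ and $k=1$ add up to
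$$\textstyle{\sum_{l=0}^{q-1}}\,X_e^lZX_e^{q-1-l}=(\ad X_e)^{q-1}(Z)=X_b,$$
because $X_e^{q-1}(wb)=b$. Since $f_i=\sum_jy_j\,(X_e+Z)^{p^i}(x_j)$, we conclude that
$$f_i\equiv e_i\equiv y_i\ \ (0\le i\le r),\qquad f_{r+1}\equiv\lambda(X_b)=b\equiv\Theta(y_0,\ldots,y_r)\pmod{J^2}.$$
The first congruences show that $f\in\U$ and $c(f)=\gamma$. Reducing \eqref{eq:CH2} modulo $J$, where the $y^a$ are linearly independent, we get $\theta_a(f)=\beta_a$.
\end{proof}

\subsection{}\label{ss:2.5}
The last two propositions allow us to extend the $\theta_a$ to all of $\K$.

\begin{Lemma}\label{L:codim}
Let $V$ be a $G$-stable subspace of $\K$ containing the fibres $\pi^{-1}(\epsilon_0,0)$ and $\pi^{-1}(\epsilon_1,0)$. Then $V\setminus\U$ has codimension $\ge2$ in $V$.
\end{Lemma}
\begin{proof}
Let $P\in\k[V]$ be a reduced equation of the union of the components of $V\setminus\U$ of codimension one, with $P=1$ if there are none. This union is stable under $G\times\k^\times$. So $P$ is homogeneous, of degree $d$ say, and has some weight $w$.

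Let $j\in\{0,1\}$ and $s\in\k^\times$. By Proposition~\ref{P:normal} we can choose $f\in\pi^{-1}(\epsilon_j,0)$. Choose also $g\in G$ with $\kappa(g)=s^{-p^j}$. Then $\pi(sf)=(s^{p^j}\epsilon_j,0)=\pi(g\cdot f)$, so $sf$ and $g\cdot f$ are $H$-conjugate by Proposition~\ref{P:conj}. Since $P(f)\ne0$, this gives $s^d=s^{-wp^j}$ for all $s$. Hence $d=-w=-wp$, so $d=0$ and $P$ is constant.
\end{proof}

Taking $V=\K$ we see that each $\theta_a$ extends to a polynomial function on $\K$. The identities \eqref{eq:CH2} and \eqref{eq:weights} then hold on all of $\K$, since $\U$ is dense.

\begin{proof}[Proof of Theorem~\ref{main1}]
It remains to prove that the $\theta_a$ are $\K$-invariant and that $\pi$ is smooth. Let $f\in\U$ and $h\in\K$, and keep the notation of \ref{ss:2.2}. The differential of the $p$-mapping at $f$ is $(\ad f)^{p-1}$. By the chain rule, the differential of $f\mapsto f_i$ is $X^{p^i-1}$. Hence $(dc_i)_f(h)=(X^{p^i-1}h)(0)$, and differentiating \eqref{eq:CH2} gives
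\begin{equation}\label{eq:diff}
\sum_{a\in\Lambda}(d\theta_a)_f(h)\,f^a\,=\,X^{q-1}h-\sum_{i=0}^r\Theta_i\,X^{p^i-1}h.
\end{equation}
By \eqref{eq:rec} the right hand side vanishes for $h\in X(\K)=[f,\K]$. The $f^a$ are linearly independent, so $(d\theta_a)_f$ vanishes on $[f,\K]$. As $\U$ is dense, $\theta_a$ is $\K$-invariant.

Put $b_j=\sigma(X^jh)$. The left hand side of \eqref{eq:diff} lies in $B$, so applying $\sigma$ we get
$$(dc_i)_f(h)=b_{p^i-1}(0),\qquad\textstyle{\sum_a}\,(d\theta_a)_f(h)\,f^a=b_{q-1}-\sum_i\Theta_i\,b_{p^i-1}.$$
The bijection $\Phi$ is graded, so $(b_0,\ldots,b_{q-1})$ runs over $B_1^{\oplus q}$ as $h$ runs over $\K$. Since $c(f)\ne0$, the space $B_1$ contains a unit. We may therefore prescribe the values $b_{p^i-1}(0)$, $0\le i\le r$, at will, and then choose $b_{q-1}$ so that the $(d\theta_a)_f(h)$ take any given values. Thus $(d\pi)_f$ is surjective.
\end{proof}

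\section{The invariants of $\L$}\label{s:3}
\subsection{}\label{ss:3.1}
Suppose that $p$ divides $r+2$. By Theorem~\ref{main1}, $\theta_\tau$ is a nonzero $\K$-invariant linear function, so it vanishes on $[\K,\K]$. As $\L$ has codimension one, $\L=\Ker\theta_\tau$. Hence, for every $r$, the map $\pi$ restricts to a smooth surjective morphism
\begin{equation}\label{eq:piL}
\U\cap\L\longrightarrow(\A^{r+1}\setminus\{0\})\times\A^{\Lambda'}
\end{equation}
whose fibres are $H$-orbits. By Lemma~\ref{L:codim}, the set $\L\setminus\U$ has codimension $\ge2$ in $\L$.

We shall use the following standard fact. If $V\to Y$ is a smooth surjective morphism of smooth varieties, then a regular function on $V$ which is constant on the fibres comes from a regular function on $Y$. Indeed, $V\times_YV$ is reduced, so the two pullbacks of the function agree and faithfully flat descent applies.

\subsection{}\label{ss:3.2}
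For the invariants of the Lie algebra we need a theorem of Skryabin \cite[Theorem~5.4]{Sk2}, in the following form. Let $V$ be a finite dimensional restricted module over a finite dimensional restricted Lie algebra $\g$, and let $n$ be the minimal codimension of the subspaces $\g\cdot v$, $v\in V$. Suppose that the differentials of $P_1,\ldots,P_n\in\k[V]^\g$ are linearly independent outside a closed subset of codimension $\ge2$. Then $\k[V]^\g=\k[V]^p[P_1,\ldots,P_n]$, and this algebra is free of rank $p^n$ over $\k[V]^p$.

\begin{proof}[Proof of Theorem~\ref{main2}]
(i) An element of $\k[\L]^H$ is constant on the fibres of \eqref{eq:piL}, so it comes from a regular function on the target. Since $r+1\ge2$, that function is a polynomial in the $c_i$ and $\theta_a$. Conversely, the $c_i$ and $\theta_a$ lie in $\k[\L]^H$, and they are algebraically independent because \eqref{eq:piL} is surjective.

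\smallskip\noindent
(ii) By (i), the monomials $c^b\prod_a\theta_a^{n_a}$ with $|b|=\sum_an_a(|a|-1)$ form a basis of $\k[\L]^G$. Each of them is a product of the stated generators.

Take $a=(2,p-1,0,\ldots,0)$. It lies in $\Lambda'$ since $p>3$, and $\theta_a$ has weight $p$. Thus weights of both signs occur among the $m+r+1$ variables. The exponents of the monomials of weight zero therefore span a hyperplane, and $\k[\L]^G$ has dimension $m+r$.

Grade $\k[\L]^G$ by the total degree in the variables $\theta$. The component of degree $0$ is $\k$, so the nonzero elements of degree $1$ are irreducible. The relation
$$\big(\theta_ac_0^p\big)\big(\theta_ac_0^{p-2}c_1^2\big)=\big(\theta_ac_0^{p-1}c_1\big)^2$$
now shows that $\k[\L]^G$ is not factorial.

\smallskip\noindent
(iii) By \ref{ss:3.1}, the $m$ invariants $\theta_a$, $a\in\Lambda'$, have linearly independent differentials outside a subset of codimension $\ge2$ in $\L$. In view of Skryabin's theorem, it suffices to show that the centraliser $B_1\cap\L$ of $f$ in $\L$ has dimension $m$ for all $f$ in a nonempty open subset of $\U\cap\L$. If $\L=\K$, this is Lemma~\ref{L:coord}(iv).

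Suppose $\L\ne\K$, and consider those $f\in\U\cap\L$ for which $\Theta_0$ is a unit. They form an open set, which is nonempty since it contains the elements with $\Theta=Y_0$. For $h\in B_1$ the right hand side of \eqref{eq:diff} equals $-\Theta_0h$. Taking $h=-\Theta_0^{-1}f^\tau\in B_1$ we get $\theta_\tau(h)=(d\theta_\tau)_f(h)=1$. Hence $B_1\not\subseteq\L$ and $\dim(B_1\cap\L)=p^r-1=m$.
\end{proof}

\subsection{}\label{ss:3.3}
We turn to semisimple elements. Recall that $f$ is semisimple if it lies in the span of the $f_i$ with $i\ge1$. Put $\psi_i=\theta_{\epsilon_i}\in\k[\L]^G$ for $0\le i\le r$.

\begin{Lemma}\label{L:ss}
The variety $\Ss$ is irreducible, and
$$\Ss\cap\U=\{f\in\U\,|\,\,\theta_a(f)=0\ \mbox{ whenever }\ |a|>1\}\ne\varnothing.$$
\end{Lemma}
\begin{proof}
For large $n$ the set of semisimple elements is the image of the morphism $\L\to\L$, $f\mapsto f^{[p]^n}$. So $\Ss$ is irreducible.

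Denote the right hand side by $\mathcal{Z}$. It is a nonempty closed subset of $\U\cap\L$. If $f\in\mathcal{Z}$ and $\psi_0(f)\ne0$, then $f$ is semisimple by \eqref{eq:CH2}. Such elements are dense in $\mathcal{Z}$, because $(c,\psi)\colon\mathcal{Z}\to(\A^{r+1}\setminus\{0\})\times\A^{r+1}$ is smooth and hence open. Thus $\mathcal{Z}\subseteq\Ss$.

For the opposite inclusion it is enough to show that every semisimple $f\in\U$ lies in $\mathcal{Z}$. If $h\in B_1$, then $X_h=\sum_{i=0}^rb_iX_i$ with $b_i\in B$. The $X_i$ commute and annihilate $B$, so $X_h^p=\sum_ib_i(0)^pX_{i+1}$. Hence $h^{[p]}$ lies in the span $V$ of $f_1,\ldots,f_{r+1}$. In particular $f_i\in V$ for all $i\ge1$, and then $f_0\in V$ by semisimplicity. As $\dim V\le r+1$ and $f_0,\ldots,f_r$ are linearly independent, they form a basis of $V$. So $f_{r+1}$ is a linear combination of them, that is, $f\in\mathcal{Z}$.
\end{proof}

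It follows that the $\theta_a$ with $|a|>1$ vanish on $\Ss$, and that
\begin{equation}\label{eq:lin}
f_{r+1}=\textstyle{\sum_{i=0}^r}\,\psi_i(f)\,f_i\qquad(\forall\,f\in\Ss).
\end{equation}
A torus is spanned by the iterated $p$-th powers of a general element, so by \eqref{eq:lin} it has dimension at most $r+1$. Any $f\in\U$ with $\Theta=Y_0$ generates a torus of this dimension.

\begin{proof}[Proof of Theorem~\ref{main3}]
Choose a basis $t_0,\ldots,t_r$ of $\t$ with $t_j^{[p]}=t_j$ and let $f=\sum_j\xi_jt_j$. By \eqref{eq:lin}, every $\xi_j$ is a root of the additive polynomial $T^q-\sum_i\psi_i(f)T^{p^i}$. If the $\xi_j$ are linearly independent over $\F_p$, this forces
$$T^q-\sum_{i=0}^r\psi_i(f)\,T^{p^i}\,=\prod_{v\in\F_p^{r+1}}\big(T-v_0\xi_0-\cdots-v_r\xi_r\big).$$
By density the same holds for all $f\in\t$. So the restrictions of $\psi_0,\ldots,\psi_r$ to $\t$ are, up to sign, the Dickson invariants, which freely generate $\k[\t]^{\GL(r+1,\F_p)}$; see \cite{Dic}. The remaining generators of $\k[\L]^G$ in Theorem~\ref{main2}(ii) are the $\theta_ac^b$ with $|a|>1$, and these vanish on $\t\subset\Ss$. This proves (i).

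By Lemma~\ref{L:ss} and Theorem~\ref{main1}, the morphism $(c,\psi)\colon\Ss\cap\U\to(\A^{r+1}\setminus\{0\})\times\A^{r+1}$ is smooth and surjective, and its fibres are $H$-orbits. As $\Ss\cap\U$ is dense in $\Ss$, the descent argument of \ref{ss:3.1} shows that $\k[\Ss]^H$ is the polynomial algebra in the $c_i$ and $\psi_i$. The $c_i$ have weight $-1$ and the $\psi_i$ have weight $0$. Hence $\k[\Ss]^G=\k[\psi_0,\ldots,\psi_r]$, and (ii) follows.
\end{proof}

\section{The Melikyan algebra}\label{s:4}
\subsection{}\label{ss:4.1}
Let $p=5$ and let $\M$ be the restricted Melikyan algebra, of dimension $125$. We use the following known properties.
\begin{itemize}
\item[1.] There is a grading $\M=\bigoplus_{i=-3}^{23}\M_i$ whose components of degree divisible by $3$ form a restricted subalgebra $W(2)=\Der\big(\k[x,y]/(x^5,y^5)\big)$, with $\M_{-3}=\k\del_x\oplus\k\del_y$. The linear action of $\SL(2,\k)$ on $W(2)$ extends to an action on $\M$ by automorphisms. These facts are read off from the construction of $\M$ in \cite[4.3]{Str}.
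\item[2.] The subspaces $\M_{(j)}=\bigoplus_{i\ge j}\M_i$ are stable under $\Aut\M$, the subalgebra $\M_{(0)}$ is maximal of codimension $5$, and all derivations of $\M$ are inner; see \cite[4.3 and 7.1]{Str}.
\item[3.] Every torus of $\M$ has dimension at most $2$; see \cite{Sk3}.
\item[4.] $\M$ has a non-degenerate invariant symmetric bilinear form $(\,\cdot\,,\cdot\,)$; see \cite[Section~6]{PS08}.
\end{itemize}

\subsection{}\label{ss:4.2}
As in the contact case, the point is that there are semi-invariants with weights of both signs.

\begin{Proposition}\label{P:mel}
The ring $\k[\M]^{\Aut\M}$ has transcendence degree at least $5$ over $\k$.
\end{Proposition}
\begin{proof}
We may replace $\Aut\M$ by its identity component $\Gamma$. By property~2, $\Lie(\Gamma)$ is a restricted subalgebra of $\M$ normalising $\M_{(0)}$. It therefore lies in $\M_{(0)}$, and $\dim\Gamma\le120$. By Rosenlicht's theorem, the field $\k(\M)^\Gamma$ has transcendence degree at least $5$. We claim that it is the field of fractions of $\k[\M]^\Gamma$.

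By property~3 the maximal tori of $\Gamma$ have dimension at most $2$, and by property~1 the group $\Gamma$ is not solvable. So its character group is free of rank at most one. Let $\nu\colon\k^\times\to\Gamma$ be the cocharacter with $\nu(s)$ acting on $\M_i$ by $s^i$. We say that a function $P$ has $\nu$-weight $w$ if $P(\nu(s)D)=s^wP(D)$.

Since $\M$ is simple, its invariant form is unique up to a scalar, so $Q(D)=(D,D)$ is a nonzero semi-invariant of $\Gamma$. By non-degeneracy the form pairs $\M_{-3}$ with $\M_{23}$, so $Q$ has $\nu$-weight $20$. In particular, the character group has rank one, and a semi-invariant of $\nu$-weight zero is invariant.

Next let $P(D)$ be the determinant of the images of $D$ and $D^{[5]}$ in the plane $\M/\M_{(-2)}$. (The corresponding determinant on $W(2)$ is used in \cite{MP}.) This is a semi-invariant of $\nu$-weight $-6$. It is nonzero because $D=\del_x-x^4\del_y$ satisfies $D^{[5]}=\del_y$.

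As $\Gamma$ is connected, a nonzero element of $\k(\M)^\Gamma$, written in lowest terms, is a quotient $u/v$ of semi-invariants of the same $\nu$-weight $w$. Multiply $u$ and $v$ by $v^5P^w$ if $w\ge0$, and by $v^{19}Q^{-w}$ if $w<0$. Both then have $\nu$-weight zero and so lie in $\k[\M]^\Gamma$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main4}]
In types $W$, $S$ and $H$ the isomorphism \eqref{eq:chev} is proved in \cite{Pr92}, \cite{WCL} and \cite[Theorem~B]{Wei}, respectively. In type $K(2r+1)$ the invariants have transcendence degree $m+r>r+1$ by Theorem~\ref{main2}, while tori have dimension at most $r+1$. For $\M$ the invariants have transcendence degree at least $5$ by Proposition~\ref{P:mel}, while tori have dimension at most $2$. In the last two cases, therefore, restriction to a torus cannot be injective.
\end{proof}

\begin{thebibliography}{WCL}
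\bibitem[Arn]{Arn} V.~I.~Arnold, {\it Mathematical Methods of Classical Mechanics}, 2nd ed., Springer, New York, 1989.
\bibitem[BFS]{BFS} J.-M.~Bois, R.~Farnsteiner and B.~Shu, Weyl groups for non-classical restricted Lie algebras and the Chevalley restriction theorem, {\it Forum Math.} {\bf 26} (2014), 1333--1379.
\bibitem[Dic]{Dic} L.~E.~Dickson, A fundamental system of invariants of the general modular linear group with a solution of the form problem, {\it Trans. Amer. Math. Soc.} {\bf 12} (1911), 75--98.
\bibitem[MP]{MP} C.~Ma and A.~Premet, The Harish-Chandra centre and the Azumaya locus of the second Witt--Jacobson Lie algebra, arXiv:2611.41193.
\bibitem[Pr]{Pr92} A.~Premet, The theorem on restriction of invariants, and nilpotent elements in $W_n$, {\it Math. USSR-Sb.} {\bf 73} (1992), 135--159.
\bibitem[PS]{PS08} A.~Premet and H.~Strade, Simple Lie algebras of small characteristic VI. Completion of the classification, {\it J. Algebra} {\bf 320} (2008), 3559--3604.
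\bibitem[Sk1]{Sk1} S.~Skryabin, Invariant polynomial functions on the Poisson algebra in characteristic $p$, {\it J. Algebra} {\bf 256} (2002), 146--179.
\bibitem[Sk2]{Sk2} S.~Skryabin, Invariants of finite group schemes, {\it J. London Math. Soc.} (2) {\bf 65} (2002), 339--360.
\bibitem[Sk3]{Sk3} S.~Skryabin, Tori in the Melikyan algebra, {\it J. Algebra} {\bf 243} (2001), 69--95.
\bibitem[Str]{Str} H.~Strade, {\it Simple Lie Algebras over Fields of Positive Characteristic. I. Structure Theory}, de Gruyter, Berlin, 2004.
\bibitem[Wei]{Wei} J.~Wei, The nilpotent variety and invariant polynomial functions in the Hamiltonian algebra, arXiv:1401.6532.
\bibitem[WCL]{WCL} J.~Wei, H.~Chang and X.~Lu, The variety of nilpotent elements and invariant polynomial functions on the special algebra $S_n$, {\it Forum Math.} {\bf 27} (2015), 1689--1715.
\bibitem[Wil]{Wil} R.~L.~Wilson, Automorphisms of graded Lie algebras of Cartan type, {\it Comm. Algebra} {\bf 3} (1975), 591--613.
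\end{thebibliography}
\end{document}
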